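\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,mathrsfs}
\def\mod{\mathop{\rm mod}\nolimits}
\def\add{\mathop{\rm add}\nolimits}
\def\Hom{\mathop{\rm Hom}\nolimits}
\def\RHom{\mathop{\rm RHom}\nolimits}
\def\Ext{\mathop{\rm Ext}\nolimits}
\def\End{\mathop{\rm End}\nolimits}
\def\gldim{\mathop{\rm gl.dim}\nolimits}
\def\cx{\mathop{\rm cx}\nolimits}
\def\St{\mathop{\rm St}\nolimits}
\def\D{\mathcal{D}}
\def\Dsg{\mathcal{D}^{\rm gr}_{\rm sg}}
\def\DD{\mathbb{D}}
\def\Q{\mathbb{Q}}
\newcommand{\sect}[1]{\vspace{0.5cm}\centerline{\large\bf #1}\vspace{0.2cm}}
\newcommand{\st}[1]{\vspace{0.2cm}{\bf #1}}
\newcommand{\pf}{\vspace{0.2cm}{\it Proof.} }
\newcommand{\eop}{\hfill$\square$\vspace{0.2cm}}

\title{\Large\bf Maximal $n$-Orthogonal Modules and Singularity Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $\Sigma$ be a positively graded finite-dimensional algebra defined over $\Q$. For every sufficiently large $n$, we construct an algebra which admits a maximal $n$-orthogonal module and has the same graded singularity category as $\Sigma$. In any characteristic, we also construct Gorenstein algebras which admit maximal $n$-orthogonal modules and have any prescribed complexity $1,2,\dots,\infty$. Thus the theorem of Erdmann and Holm on selfinjective algebras does not extend to Gorenstein algebras. Both results come from an existence theorem, in which replicated algebras of fractionally Calabi--Yau algebras are glued along a circle.
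\end{abstract}

\sect{1. Introduction}

Let $\Lambda$ be a finite-dimensional algebra and $n\geq1$. Following Iyama [Iy1], a module $M$ is {\it maximal $n$-orthogonal}, or $(n+1)$-cluster tilting, if
$$\add M=\{X\mid\Ext^i_\Lambda(X,M)=0,\ 1\leq i\leq n\}=\{X\mid\Ext^i_\Lambda(M,X)=0,\ 1\leq i\leq n\}.$$
In higher Auslander--Reiten theory, algebras with such a module take the place of representation-finite algebras. Huang and Zhang [HZ] asked when these modules exist. They looked for necessary conditions involving the global dimension, the Gorenstein property and the complexity of modules.

The model for such a condition is due to Erdmann and Holm [EH]: over a selfinjective algebra with a maximal $n$-orthogonal module, every module has complexity at most 1. The periodicity statement behind this theorem was carried over to Gorenstein algebras in [HZ, Theorem 4.6], for maximal $n$-orthogonal modules lying in ${}^\bot\Lambda$. Kvamme [Kv] proved that a maximal $n$-orthogonal subcategory closed under $\Omega^{n+1}$ induces one in the singularity category. In the other direction, Marczinzik and Vaso [MV] found an algebra with a maximal 1-orthogonal module and a simple module of infinite complexity. Their algebra has radical square zero, is representation-finite, and is not Gorenstein.

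These results leave open how much a maximal $n$-orthogonal module says about the tails of projective resolutions, that is, about the singularity category. We show that, when $n$ is allowed to be large, it excludes no graded singularity category defined over $\Q$. Here {\it positively graded} means that the arrows have non-negative degrees, the relations are homogeneous, and no oriented cycle has degree zero. We write $\Dsg$ for the bounded derived category of graded modules modulo perfect complexes.

\st{Theorem A} {\it Let $\Sigma$ be a positively graded finite-dimensional algebra over a field of characteristic zero, given by a quiver and relations with rational coefficients. For every sufficiently large $n$, there is a positively graded finite-dimensional algebra $\Lambda$ with a maximal $n$-orthogonal module and a triangle equivalence $\Dsg(\Lambda)\simeq\Dsg(\Sigma)$.}

\vspace{0.2cm}

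For example, $\Sigma$ may be an exterior algebra on two or more generators, which has no maximal $n$-orthogonal module by [EH]. Our second result shows that the Gorenstein property does not restore any bound on the complexity.

\st{Theorem B} {\it Let the base field be algebraically closed, and let $c\in\{1,2,\dots,\infty\}$. For every sufficiently large $n$, there is a connected Gorenstein algebra with a maximal $n$-orthogonal module over which the largest complexity of a module is exactly $c$.}

\vspace{0.2cm}

The lower bounds on $n$ depend on $\Sigma$ and on $c$, and we do not treat small $n$. Theorem A makes no claim about ungraded singularity categories. Ungraded Ext groups are computed in Theorem 4.7(2).

Section 2 fixes the notation and collects the facts that we need.

In Section 3, we prove the existence theorem. Its input is a cyclic sequence of fractionally Calabi--Yau algebras, called links, each of which defines a functor between derived categories. Its output is an algebra with a maximal $n$-orthogonal module, whose projective resolutions iterate the composite of these functors. The use of repetitive and replicated algebras goes back to Darp\"o and Iyama [DI] and to Chan, Iyama and Marczinzik [CIM], and Proposition 3.1 is a variant of their results. Gluing and self-gluing along quivers of type $A$ were developed by Vaso [V1, V2] for representation-directed algebras. We glue along algebras which may be wild.

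In Section 4, we show that every bimodule complex over $\Q$ between Boolean lattices is a composite of links, up to shift, and we deduce Theorem A. The description of resolutions by tensor powers of a bimodule follows Minamoto and Yamaura [MiY]. A bimodule complex is simulated by an ordinary algebra in [OA], by a different method which does not involve maximal $n$-orthogonal modules.

In Section 5, we give a criterion for the glued algebra to be Gorenstein and prove Theorem B.

\sect{2. Preliminaries}

Throughout, $K$ is a field, $\DD=\Hom_K(-,K)$, and
$$d=n+1\geq2.$$
Algebras are given by quivers with admissible relations, and modules are finite-dimensional representations. We also use locally bounded algebras with infinite quivers. We write $P(x)$, $I(x)$ and $S(x)$ for the projective, injective and simple modules at a vertex $x$, and $\D(A)$ for the bounded derived category of $\mod A$. An algebra is {\it triangular} if its quiver is finite and has no oriented cycles.

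A {\it functor} between derived categories of triangular algebras will always mean the derived tensor product with a bounded complex of bimodules. Isomorphisms of functors are taken in the derived category of bimodules. Such functors have adjoints of the same kind, and they have tensor products $F\otimes G$ over $K$. We write $F\sim G$ if $F\cong G[j]$ for some $j$, and likewise for objects. The Serre functor is $\nu=\DD A\otimes^{\bf L}_A-$. If $G$ is the left adjoint of a functor, then $\nu G\nu^{-1}$ is its right adjoint.

A set of vertices of $\Lambda$ is a {\it sink part} if it is closed under successors, and a {\it source part} if it is closed under predecessors. We use the same letter for the corresponding corner algebra, and extend its modules by zero. If $V$ is a sink part, then projective $V$-modules remain projective. If $U$ is a source part, then injective $U$-modules remain injective, and $Z|_U$ is a quotient of $Z$ for every $\Lambda$-module $Z$. Hence
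$$\Ext^i_\Lambda(X,Z)\cong\Ext^i_V(X,Z|_V),\qquad \Ext^i_\Lambda(Z,Y)\cong\Ext^i_U(Z|_U,Y)\eqno(1)$$
for $X\in\mod V$ and $Y\in\mod U$. In particular, $\D(V)$, $\D(U)$ and $\D(U\cap V)$ are full subcategories of $\D(\Lambda)$.

If $\Lambda$ is triangular, the inclusion of $\D(V)$ has the left adjoint $\lambda_V=V\otimes^{\bf L}_\Lambda-$. It is determined by the triangles
$$X'\to X\to\lambda_VX\to X'[1],\eqno(2)$$
where $X'$ is a bounded complex of sums of modules $P(x)$ with $x\notin V$.

Suppose that $A$ is a source part of $V$ and a sink part of $U$. We denote by $V\cup_AU$ the pullback of the projections $V\to A\leftarrow U$. It has $V$ as a sink part and $U$ as a source part, and all paths from $U\setminus A$ to $V\setminus A$ are zero. So the projective $U$-modules at vertices outside $A$ remain projective, and the injective $V$-modules at vertices outside $A$ remain injective.

Let $A$ be triangular. Its repetitive algebra $\widehat A$ consists of copies $A^{[j]}$ of $A$ for $j\in\mathbb Z$. A module is a sequence of $A$-modules $M_j$ with maps $\DD A\otimes_AM_j\to M_{j-1}$ whose consecutive composites vanish. We write $N^{[j]}$ for the $A$-module $N$ placed in the $j$th copy. For a projective $A$-module $P$ there is an exact sequence
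$$0\to(\nu P)^{[j-1]}\to\widehat P_j\to P^{[j]}\to0$$
with $\widehat P_j$ projective-injective. The {\it replicated algebra} $A^{(b)}$ consists of the copies $0,\dots,b$.

\st{Lemma 2.1} {\it Let all algebras below be triangular.

(1) Over $V\cup_AU$, we have $\lambda_VX\cong\lambda_AX$ for $X\in\D(U)$.

(2) Let $T$ be an $A$-$A'$-bimodule. Over $\left(\begin{smallmatrix}A&T\\0&A'\end{smallmatrix}\right)$, we have $\lambda_AX\cong T\otimes^{\bf L}_{A'}X[1]$ for $X\in\D(A')$.

(3) Over $A^{(b)}$, we have $\lambda_{A^{[0]}}(X^{[b]})\cong(\nu[1])^bX$ for $X\in\D(A)$.

These isomorphisms are functorial.}

\pf (1) The triangle (2) for $A\subseteq U$ is also the triangle (2) for $V\subseteq V\cup_AU$.

(2) Let $X$ be a complex of projective $A'$-modules. The complex induced from $X$ maps onto $X$ with kernel $T\otimes_{A'}X$, and it is annihilated by $\lambda_A$.

(3) This follows by induction from (1), (2) and $A^{(b)}=A^{(b-1)}\cup_AA^{(1)}$. \eop

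\st{Definition 2.2} A triangular algebra has {\it weight} $m$ if $\nu^3\cong[m]$.

\vspace{0.2cm}

If $A$ has weight $m$, then $0\leq m\leq3\gldim A$. Weights add under tensor products and are preserved by derived equivalences. Let $H$ be the path algebra of $0\to1$. By [MY], $H$ has weight 1, every autoequivalence of $\D(H)$ has the form $\nu^i[j]$, and path algebras of type $D_4$ have weight 2.

By [Ha, II.4], the functor $N\mapsto N^{[0]}$ extends to a triangle equivalence $\D(A)\simeq\underline{\mod}\,\widehat A$. We use it to regard $\widehat A$-modules as complexes over $A$. The translation $N^{[j]}\mapsto N^{[j+1]}$ is the Nakayama functor of $\widehat A$. By uniqueness of Serre functors, it corresponds to $\nu[1]$.

\st{Lemma 2.3} {\it Let $A$ have weight $m$, and let $v\geq1$. An $\widehat A$-module without projective summands is an $A^{(3v)}$-module if and only if the corresponding complex has cohomology only in degrees $-(m+3)v,\dots,0$.}

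\pf Suppose that $Z$ is supported on the copies $j\geq0$. The module $A^{[0]}$ is projective over this source part, so $H^i(Z)=\Ext^i_{\widehat A}(A^{[0]},Z)=0$ for $i>0$. Conversely, a complex without positive cohomology is an iterated extension of objects $N[i]$ with $N\in\mod A$ and $i\geq0$. Modules supported on the copies $j\geq0$ are closed under cosyzygies, extensions and summands, so the converse holds as well.

Dually, $Z$ is supported on the copies $j\leq0$ if and only if it has no negative cohomology. Translation by $3v$ copies is $(\nu[1])^{3v}\cong[(m+3)v]$, and the assertion follows. \eop

\st{Lemma 2.4} (Iyama) {\it (1) {\rm([Iy1, Proposition 2.2.2])} A generator-cogenerator is maximal $n$-orthogonal if it satisfies one of the two equalities for $\add M$ in the definition.

(2) {\rm([Iy1, Theorem 2.2.3])} If $M$ is maximal $n$-orthogonal, then every module $X$ has an exact sequence $0\to C_n\to\cdots\to C_0\to X\to0$ with $C_i\in\add M$.

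(3) {\rm([Iy2, Theorem 1.23])} Let $\gldim B<d$ and $\nu_d=\nu[-d]$. Then $\add\{\nu_d^iB\mid i\in\mathbb Z\}$ consists precisely of the $Z\in\D(B)$ such that $\Hom(Z,\nu_d^iB[j])=0$ for all $i\in\mathbb Z$ and $0<j<d$.}

\vspace{0.2cm}

We next describe graded singularity categories. Let $\Lambda$ be positively graded, and let $\widetilde\Lambda$ be its covering, so that $\mod\widetilde\Lambda$ is the category of graded $\Lambda$-modules. Let $g$ be the translation of $\widetilde\Lambda$ by a fixed positive degree. We call $A$ a {\it wall} if $\widetilde\Lambda=V\cup_AU$, where $gV\subseteq V\setminus A$ and $V\setminus gV$ is a fundamental domain for $g$.

For $X\in\D(g^jU)$ put $\lambda_jX=\lambda_{g^jA}X$. This is computed in any of the triangular algebras $g^jU\cap g^iV$ with $i\ll0$. By (2), the cone of $X\to\lambda_jX$ is a perfect complex over $\widetilde\Lambda$, and
$$\Hom(X,Y)\cong\Hom(\lambda_jX,Y)\quad\hbox{for }Y\in\D(g^jV).\eqno(3)$$
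Identifying each $g^jA$ with $A$, we get the {\it monodromy} $F=\lambda_1:\D(A)\to\D(A)$. We have $\lambda_{j+1}\cong F\lambda_j$ on $\D(g^jU)$.

For any functor $F:\D(A)\to\D(A)$, let $\St(F)$ be the direct limit of
$$\D(A)\stackrel F\longrightarrow\D(A)\stackrel F\longrightarrow\cdots.$$
Its objects are pairs $(X,i)$ with $i\geq0$, and the morphisms from $(X,i)$ to $(Y,j)$ form $\varinjlim_k\Hom(F^{k-i}X,F^{k-j}Y)$. It is a triangulated category. Clearly
$$\St(F[s])\simeq\St(F)\quad\hbox{and}\quad\St(GG')\simeq\St(G'G).\eqno(4)$$

\st{Lemma 2.5} {\it If $\widetilde\Lambda$ has a wall with monodromy $F$, then $\Dsg(\Lambda)\simeq\St(F)$.}

\pf The category $\D(\widetilde\Lambda)$ is the increasing union of the $\D(g^jU)$. So $X\mapsto(\lambda_jX,j)$, for $j\gg0$, defines a triangle functor to $\St(F)$. It vanishes on each $P(x)$, because $x\notin g^jV$ for large $j$. Hence it factors through $\Dsg(\Lambda)$.

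The maps $X\to\lambda_jX$ become invertible in $\Dsg(\Lambda)$. Therefore the inclusions $\D(g^jA)\to\D(\widetilde\Lambda)$ define a functor $\St(F)\to\Dsg(\Lambda)$. The same maps show that the two functors are quasi-inverse. \eop

\sect{3. Maximal $n$-orthogonal modules over glued algebras}

We begin with the pieces to be glued.

\st{Proposition 3.1} {\it Let $B$ have weight $m$, with $\gldim B<d$ and $m+3$ coprime to $3(d+1)$. Then for some $v\geq1$ the algebra $L=B^{(3v)}$ has a maximal $n$-orthogonal module $M$ with the following property: $\Hom_L(W,B^{[0]})=0$ for every indecomposable $W\in\add M$ which is not in $\add B^{[0]}$.}

\pf The integer $3d-m$ is positive, and it is congruent to $3(d+1)$ modulo $m+3$. So there are $u,v\geq1$ with
$$s:=(m+3)v=u(3d-m)-d.$$
Put $a=3u-1$ and $U_i=\nu_d^{-i}B$. Then
$$U_a\cong\nu^{1-3u}B[da]\cong\DD B[da-mu]=\DD B[s].$$
Since $\gldim B<d$, we have $\nu_d^{-1}\D^{\leq0}\subseteq\D^{\leq-1}$ and $\nu_d\D^{\geq0}\subseteq\D^{\geq1}$. Thus $U_i$ has cohomology in degrees $-s,\dots,0$ if $0\leq i\leq a$. It lies in $\D^{>0}$ if $i<0$, and in $\D^{<-s}$ if $i>a$.

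Represent $U_0,\dots,U_a$ by $\widehat B$-modules without projective summands. They are $L$-modules by Lemma 2.3. Let $M$ be the direct sum of these modules and of $\widehat B_1,\dots,\widehat B_{3v}$. Since $U_0=B^{[0]}$ and $U_a=(\DD B)^{[3v]}$, the module $M$ is a generator-cogenerator. By Lemma 2.4(3), $\Ext^j_L(M,M)=0$ for $0<j<d$.

Let $Z$ be an $L$-module without $\widehat B$-projective summands such that $\Ext^j_L(Z,M)=0$ for $0<j<d$. Its cohomology lies in degrees $-s,\dots,0$. Fix $0<j<d$. For $i>a$, Serre duality gives
$$\Hom(Z,U_i[j])\cong\DD\Hom(\nu_d^{a-i}B[s+j],Z)=0,$$
because $\nu_d^{a-i}B[s+j]\in\D^{<-s}$. For $i<0$ it gives
$$\Hom(Z,U_i[j])\cong\DD\Hom(U_{i+1},Z[d-j])\cong\DD H^{d-j}(\nu_d^{i+1}Z)=0.$$
So $Z\in\add\{U_i\mid i\in\mathbb Z\}$ by Lemma 2.4(3). The degrees of its cohomology force $Z\in\add M$. By Lemma 2.4(1), $M$ is maximal $n$-orthogonal.

It remains to check the last property. We have $\Hom(\widehat B_j,B^{[0]})=0$ for $j\geq1$. For $1\leq i\leq a$, the stable Hom group from $U_i$ to $B^{[0]}$ is $H^0(\nu_d^iB)=0$. Hence a homomorphism $U_i\to B^{[0]}$ factors through the projective cover $\widehat B_0$. The socle of $\widehat B_0$ lies in copy $-1$, where $U_i$ vanishes, so the homomorphism is zero. \eop

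The next result is the gluing step.

\st{Theorem 3.2} {\it Let $B$, $L$ and $M$ be as in Proposition 3.1, and let $A$ be a sink part of $B=B^{[0]}$ of weight $d-3$. Let $\Gamma$ be a triangular algebra which has $A$ as a source part and has a maximal $n$-orthogonal module $M'$. Put $J=A^{(3)}$ and
$$\Lambda=\Gamma\cup_AJ\cup_AL,$$
where $\Gamma$ is attached to $A^{[0]}$ and $L$ to $A^{[3]}$. Put $Q=\widehat A_1\oplus\widehat A_2\oplus\widehat A_3$. Then $M'\oplus Q\oplus M$ is a maximal $n$-orthogonal $\Lambda$-module.}

\pf The $J$-module $Q$ remains projective and injective over $\Lambda$. Every other indecomposable projective or injective $\Lambda$-module is projective or injective over $\Gamma$ or over $L$. So $M'\oplus Q\oplus M$ is a generator-cogenerator.

Let $X\in\mod L$ and $Y\in\mod\Gamma$. By (1), $\Ext^i_\Lambda(Y,X)=0$ for all $i$. Over $A$ we have $(\nu[1])^3\cong[d]$, so Lemma 2.1 gives $\lambda_\Gamma X\cong(\lambda_AX)^{[0]}[d]\in\D^{\leq-d}$. Hence
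$$\Ext^i_\Lambda(X,Y)=0\quad\hbox{for }i<d.\eqno(5)$$
It follows that $M'\oplus Q\oplus M$ has no self-extensions in degrees $1,\dots,n$.

Now let $Z$ be indecomposable with $\Ext^i_\Lambda(Z,M'\oplus M)=0$ for $0<i<d$. By Lemma 2.4(1), it suffices to show that $Z\in\add(M'\oplus Q\oplus M)$.

We first restrict to $L$. By (1), $Z|_L\in\add M$. Write $Z|_L=W\oplus P^{[3]}$, where $P$ is a projective $A$-module and $W$ has no non-zero summand in $\add A^{[3]}$. Then $\Hom(W,A^{[3]})=0$. Indeed, this follows from Proposition 3.1 for the summands outside $\add B^{[0]}$, and the other summands are projective modules $P(x)$ with $x\notin A$.

Let $Z'$ be the kernel of $Z\to Z|_L$ and $I$ its injective envelope. The module $I$ is a sum of modules $I(y)$ with $y\notin L$. Each of these is a $\Gamma$-module or a summand of $Q$. Thus
$$(I/Z')|_L=I|_L\in\add A^{[3]}.$$
A homomorphism out of $W$ is determined by its restriction to $L$. So $\Hom(W,I/Z')=0$, and hence $\Ext^1(W,Z')=0$. The inclusion $W\to Z|_L$ therefore lifts to $Z$, and $W$ is a summand of $Z$. If $W\neq0$, we are done. So we may assume that $Z$ is supported on $\Gamma\cup_AJ$ and that its restriction to $A^{[3]}$ is projective.

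Next we restrict to $J$. The module $(\DD A)^{[0]}$ is injective over $\Gamma$, so it belongs to $\add M'$. By (1),
$$\DD H^{-i}(Z|_J)\cong\Ext^i_{\widehat A}(Z|_J,(\DD A)^{[0]})=0\quad\hbox{for }0<i<d.$$
By Lemma 2.3, the complex corresponding to $Z|_J$ has cohomology only in degrees $0$ and $-d$. Since $\gldim A\leq\gldim B<d$, it is isomorphic to $N\oplus N'[d]$ for some $A$-modules $N$ and $N'$. The object $N'[d]$ corresponds to $N'^{[3]}$, so
$$Z|_J\cong N^{[0]}\oplus N'^{[3]}\oplus Q'\quad\hbox{with }Q'\in\add Q.$$
Here $N'$ is projective, being a summand of the restriction of $Z$ to $A^{[3]}$. The kernel of $Z\to Z|_J$ is a $\Gamma$-module. By (5) and the projectivity of $Q'$, the module $N'^{[3]}\oplus Q'$ is a summand of $Z$. If it is non-zero, then $Z\in\add(Q\oplus M)$. Otherwise $Z$ is a $\Gamma$-module, and then $Z\in\add M'$. \eop

\st{Definition 3.3} A {\it link} from $A'$ to $A$ is a triangular algebra $B$ together with identifications of $A'$ with a source part and of $A$ with a sink part, such that each of $A$, $A'$ and $B$ has a weight. The two parts may overlap. The {\it functor of the link} is
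$$\D(A')\subseteq\D(B)\stackrel{\lambda_A}\longrightarrow\D(A).$$

A {\it cycle} consists of links $B_i$ from $A_i$ to $A_{i-1}$, for $1\leq i\leq r$, with $A_r=A_0$. Its functor is $G_1\cdots G_r$, where $G_i$ is the functor of $B_i$. The cycle is {\it $n$-adapted} if every $A_i$ has weight $d-3$ and every $B_i$ satisfies the hypotheses of Proposition 3.1.

\vspace{0.2cm}

Given an $n$-adapted cycle, choose $L_i$ and $M_i$ for $B_i$ by Proposition 3.1. Then $A_{i-1}$, taken in the first copy of $B_i$, is a sink part of $L_i$. Likewise $A_i$, taken in the last copy, is a source part. Put $J_i=A_i^{(3)}$, extend all indices periodically, and form
$$\widetilde\Lambda=\cdots\cup J_0\cup_{A_0}L_1\cup_{A_1}J_1\cup_{A_1}L_2\cup\cdots$$
as in Theorem 3.2. This is a locally bounded algebra without oriented cycles. The translation $g$ which lowers all indices by $r$ acts freely on it, with finitely many orbits of vertices. The orbit algebra $\Lambda$ is finite-dimensional and positively graded, with covering $\widetilde\Lambda$. We call it the {\it algebra of the cycle}.

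\st{Theorem 3.4} {\it The algebra $\Lambda$ of an $n$-adapted cycle has a maximal $n$-orthogonal module. Moreover, $\widetilde\Lambda$ has a wall $A_0$ whose monodromy is $G_1\cdots G_r[s]$ for some $s>0$.}

\pf Let $Q_i$ be the projective-injective $J_i$-module of Theorem 3.2, and put $\mathscr C=\add\{M_i,Q_i\mid i\in\mathbb Z\}$. By Theorem 3.2 and induction, each finite chain $L_i\cup J_i\cup\cdots\cup L_j$ has a maximal $n$-orthogonal module, namely $M_i\oplus Q_i\oplus\cdots\oplus M_j$. Every $\widetilde\Lambda$-module is supported on such a chain, and Ext groups can be computed there. Hence $\Ext^t(\mathscr C,\mathscr C)=0$ for $1\leq t\leq n$. By Lemma 2.4(2), every $\widetilde\Lambda$-module $X$ has an exact sequence
$$0\to C_n\to\cdots\to C_0\to X\to0\quad\hbox{with }C_i\in\mathscr C.\eqno(6)$$

Let $M$ be the $\Lambda$-module underlying $\bigoplus_{i=1}^r(M_i\oplus Q_i)$. It is a generator-cogenerator. Ungraded Ext groups are direct sums of graded ones, so $\Ext^t_\Lambda(M,M)=0$ for $1\leq t\leq n$. In particular, $\Hom_\Lambda(M,-)$ keeps (6) exact.

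The algebra $E=\End_\Lambda(M)$ is $\mathbb Z$-graded, and $\Hom_\Lambda(M,-)$ identifies $\mathscr C$ with the category of graded projective $E$-modules. So every graded $E$-module has a second syzygy of the form $\Hom_\Lambda(M,X)$ with $X$ graded. By (6), this syzygy has projective dimension at most $n$. Simple $E$-modules are gradable [GG], so $\gldim E\leq n+2$.

Now let $Z$ be any $\Lambda$-module with $\Ext^t_\Lambda(M,Z)=0$ for $1\leq t\leq n$. Applying $\Hom_\Lambda(M,-)$ to an injective resolution of $Z$ shows that $\Hom_\Lambda(M,Z)$ is an $(n+2)$nd syzygy. It is therefore projective, and $Z\in\add M$ because $M$ is a generator. By Lemma 2.4(1), $M$ is maximal $n$-orthogonal.

Finally, $J_0\cap L_1=A_0$ is a wall. Apply Lemma 2.1 to a complex supported on $J_i\cap L_{i+1}$. Passing through $J_i$ shifts it by $d$. Passing from the last copy of $B_i$ to the first is again a positive shift, because the number of steps is divisible by 3. Passing to $A_{i-1}$ then applies $G_i$. This proves the formula for the monodromy. \eop

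\sect{4. Singularity categories}

In this section we determine enough functors of cycles to prove Theorem A. Call a functor {\it realizable} if it is a composite of functors of links, up to shift. If $B$ is a link with functor $G$ and $C$ has a weight, then $B\otimes C$ is a link with functor $G\otimes{\rm id}$. So realizable functors are closed under composition and tensor products. Isomorphisms between algebras with a weight give realizable functors.

\st{Lemma 4.1} {\it Suppose that all algebras below have weights.

(1) Let $T$ be an $A$-$A'$-bimodule such that $T\otimes^{\bf L}_{A'}-$ is an equivalence. Then $B=\left(\begin{smallmatrix}A&T\\0&A'\end{smallmatrix}\right)$ is a link with functor $T\otimes^{\bf L}_{A'}-[1]$. There is an equivalence $\D(B)\simeq\D(A\otimes H)$ taking $\D(A)$ to $\D(A)\otimes S(1)$ and $\D(A')$ to $\D(A)\otimes S(0)$.

(2) The functors $\nu^{\pm1}$, the inclusion of a source part, and the restriction to a sink part are realizable.}

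\pf (1) Modules over $A\otimes H$ are morphisms of $A$-modules. The module $(0\to A)\oplus(T\stackrel1\to T)$ is tilting, and its opposite endomorphism algebra is $B$. So $B$ has a weight. The resulting equivalence takes $\D(A)$ to $\D(A)\otimes S(1)$. It also matches the right orthogonals of these subcategories, which are $\D(A')$ and $\D(A)\otimes S(0)$. The functor of the link is given by Lemma 2.1(2).

(2) For $\nu$, take $T=\DD A$ in (1). Also $\nu^{-1}\sim\nu^2$. A link with $A=B$ gives the inclusion of a source part. A link with $A'=B$ gives $\lambda_A$, and the restriction to $A$ is $\nu\lambda_A\nu^{-1}$. \eop

For a finite poset $P$, we regard modules over the incidence algebra $KP$ as covariant diagrams. Thus $H^{\otimes r}$ is the incidence algebra of the Boolean lattice $\{0,1\}^r$. A monotone map $u$ induces a restriction functor $u^*$.

\st{Lemma 4.2} {\it (1) For every monotone map $u:\{0,1\}^r\to\{0,1\}$, the functor $u^*$ is realizable.

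(2) The contraction $\D(H^{op}\otimes H)\to\D(K)$, which takes $X\otimes Y$ to $X\otimes^{\bf L}_HY$, is realizable.}

\pf Up to shift, $\nu$ permutes the three indecomposable $H$-modules cyclically. By Lemma 4.1(2), each of them gives a realizable functor $\D(K)\to\D(H)$, and the evaluations $\D(H)\to\D(K)$ at 0 and 1 are realizable.

Let $\delta:\{0,1\}\to\{0,1\}^2$ be the diagonal. Then $\min^*$ is the left adjoint of $\delta^*$, and $\max^*$ is its right adjoint. Put $E=P(1,1)$. The functor $\min^*$ is fully faithful, and its image is generated by $E$ and $P(0,0)=\nu E$. We will use that two fully faithful functors on $\D(H)$ with the same image differ by a power of $\nu$ and a shift.

Let $Y$ be the path algebra of the quiver with arrows $a\to z$, $b\to z$ and $z\to c$. Send a commutative square $N$ to the representation of $Y$ with
$$N_a=N_{10},\qquad N_b=N_{01},\qquad N_z=N_{10}\sqcup_{N_{00}}N_{01},\qquad N_c=N_{11}.$$
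This right exact functor identifies the indecomposable projective modules, and the maps between them, with the summands of the tilting module $P(a)\oplus P(b)\oplus P(c)\oplus I(c)$. Its derived functor $\theta:\D(H\otimes H)\to\D(Y)$ is thus an equivalence. It is realizable by Lemma 4.1(1), and $\theta E=P(c)$.

Let $\iota:\D(H)\to\D(Y)$ be the inclusion of the sink part $\{z,c\}$. Its image is generated by $P(c)$ and $S(z)=\tau^{-1}P(c)\sim\nu^{-1}P(c)$. Hence $\theta\min^*\sim\nu\iota\nu^k$ for some $k$. Taking right adjoints, we get $\delta^*\sim\nu^{-k}\rho\,\nu^{-1}\theta$, where $\rho$ is the restriction to $\{z,c\}$. So $\delta^*$ is realizable.

Next, send a representation $N$ of $Y^{op}$ to the square with vertices $N_c$, $N_a$, $N_b$ and $N_a\sqcup_{N_z}N_b$. The derived functor $\theta':\D(Y^{op})\to\D(H\otimes H)$ is the equivalence given by the APR tilting module at $E$, so it is realizable. We have $\theta'S(c)=S(0,0)=\nu^2E$. The inclusion $\iota'$ of the source part $\{c,z\}$ has image generated by $S(c)$ and $S(z)\sim\nu S(c)$. Hence $\min^*\sim\nu^{-2}\theta'\iota'\nu^{k'}$ for some $k'$. So $\min^*$ and $\max^*\cong\nu\min^*\nu^{-1}$ are realizable.

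Every monotone Boolean function is obtained, by products and composition, from $\min$, $\max$, $\delta$, constants, projections and permutations. This proves (1). Under $H^{op}\cong H$, the contraction takes a square $N$ to the homotopy pushout of $N_{10}\leftarrow N_{00}\to N_{01}$. This is $\rho\theta$ followed by evaluation at $z$, which proves (2). \eop

Let $\lambda:\D(H)\to\D(K)$ be the functor $\lambda_{\{1\}}$. It takes $N$ to the cone of $N_0\to N_1$, and it is realizable. For an upward closed subset $V$ of a poset, let $\Q_V$ be the diagram which is constantly $\Q$ on $V$ and zero elsewhere. The next lemma is the reason for working over $\Q$.

\st{Lemma 4.3} {\it Let $P$ be a finite poset and $X\in\D(\Q P)$. There are an integer $r$ and an upward closed subset $V\subseteq P\times\{0,1\}^r$ such that $X\sim({\rm id}\otimes\lambda^{\otimes r})(\Q_V)$.}

\pf We claim that there are finite simplicial complexes $\Delta_p$, with $\Delta_p\subseteq\Delta_q$ for $p\leq q$, whose augmented rational chain complexes form a diagram $\widetilde C(\Delta)\sim X$.

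For $X=0$, take every $\Delta_p$ to be a point. In general $X$ is a bounded complex of projective modules, so it is obtained from $0$ by repeatedly forming the cone of a map $P(p)[j]\to X'$. Suppose that $X'[t]\cong\widetilde C(\Delta')$. The map is then a class in $\widetilde H_{j+t}(\Delta'_p;\Q)$.

Joining all $\Delta'_q$ with the same two points increases $t$ by one. By Serre's theorem [S], the stable Hurewicz map is a rational isomorphism. So after enough suspensions, a non-zero multiple of our class is represented by a simplicial map $f$ from a triangulated sphere to $\Delta'_p$. Attach a simplicial mapping cone of $f$, using new vertices, to every $\Delta'_q$ with $q\geq p$. The chain complexes of the resulting diagram form, up to shift, the cone of a non-zero multiple of the given map. This proves the claim.

Number the vertices $1,\dots,r$, and count the empty set as a face. Put
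$$V=\{(p,u)\mid\{i\mid u_i=0\}\hbox{ is a face of }\Delta_p\}.$$
This set is upward closed. The functor ${\rm id}\otimes\lambda^{\otimes r}$ forms the total complex in the last $r$ directions, and it takes $\Q_V$ to $\widetilde C(\Delta)[1]$. \eop

\st{Proposition 4.4} {\it Let $K$ have characteristic zero. Every functor $\D(H^{\otimes a})\to\D(H^{\otimes b})$ which is defined over $\Q$ is realizable.}

\pf First let $a=0$, so that the functor is given by an object $X$ of $\D(H^{\otimes b})$. Choose $V$ as in Lemma 4.3. Its characteristic function $u$ is monotone, and $\Q_V=u^*S(1)$. So $X$ is realizable by Lemma 4.2(1).

In general the functor is given by an object $X$ of $\D(H^{\otimes b}\otimes(H^{op})^{\otimes a})$. It is the composite of $X\otimes_K-$ and $a$ contractions. These are realizable by the first case and Lemma 4.2(2). \eop

The induction in the following proof is modelled on Orlov's geometric realization of exceptional collections [Or].

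\st{Lemma 4.5} {\it For every triangular $\Q$-algebra $R$, there is a fully faithful functor $\D(R)\to\D(H^{\otimes a})$ for some $a$.}

\pf Every finite poset is a full subposet of a Boolean lattice, and derived induction along this inclusion is fully faithful. So it suffices to embed $\D(R)$ into $\D(\Q P)$ for some poset $P$. For this we only need $T\in\D(\Q P)$ with $\End(T)^{op}\cong R$ and $\Hom(T,T[j])=0$ for $j\neq0$. Indeed, such a $T$ lifts to a complex of bimodules [Ke], and $T\otimes^{\bf L}_R-$ is then fully faithful.

We use induction on the number of vertices; the case $R=\Q$ is clear. Remove a source $x$ from $R$ to get $R_0$. Then $R$ is the one-point extension of $R_0$ by $N={\rm rad}\,P(x)$. Let $G:\D(R_0)\to\D(\Q P_0)$ be fully faithful. Apply Lemma 4.3 to $GN$ to obtain $V\subseteq P_1=P_0\times\{0,1\}^r$.

The functor $G'=G(-)\otimes S(0)^{\otimes r}$ is fully faithful. Since $\RHom_H(S(0),-)\cong\lambda[-1]$, there is an integer $t$ such that
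$$\Hom(G'Y,\Q_V[t+j])\cong\Hom(Y,N[j])$$
for all $j$, naturally in $Y\in\D(R_0)$.

Let $P=P_1\cup\{\omega\}$, where $\omega$ is a new minimal element lying below exactly the elements of $V$. Then $P_1$ is a sink part, and $P(\omega)$ restricts to $\Q_V$ on it. By (1), $\Hom(G'R_0,P(\omega)[t+j])$ is the $R_0$-module $N$ for $j=0$ and is zero otherwise. Moreover $\RHom(P(\omega),G'R_0)=0$. So $T=G'R_0\oplus P(\omega)[t]$ has the required properties. \eop

It remains to make a given cycle $n$-adapted. Let $H'$ be the path algebra of type $D_4$ whose central vertex is a source. In each of $H$ and $H'$, mark the source and one sink. A {\it padding} is a tensor product $W$ of copies of $H$ and $H'$. It has a marked source and a marked sink.

Let $\alpha_W:\D(K)\to\D(W)$ be the inclusion of the marked source, and let $\beta_W:\D(W)\to\D(K)$ be the functor $\lambda$ for the marked sink. In each factor there is exactly one arrow between the marked vertices, so $\beta_W\alpha_W\sim{\rm id}$.

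Let $B$ be a link from $A'$ to $A$ with functor $G$, and let $W$, $W'$, $W''$ be paddings. In $B\otimes W\otimes W'\otimes W''$, take the source part $A'\otimes W'$ at the marked sources of $W$ and $W''$. Take the sink part $A\otimes W$ at the marked sinks of $W'$ and $W''$. Then
$$B\otimes W\otimes W'\otimes W''\hbox{ is a link with functor }\sim G\otimes\alpha_W\beta_{W'}.\eqno(7)$$

\st{Lemma 4.6} {\it Let $F:\D(A)\to\D(A)$ be realizable. For every sufficiently large $n$, there are a padding $W$ and an $n$-adapted cycle whose functor is $\sim F\otimes\alpha_W\beta_W$.}

\pf Start with a cycle $(A_i,B_i)$ whose functor is $\sim F$. Let $m$ be the least integer which is congruent to $d-3$ modulo 2 and is not smaller than the weight of any $A_i$. There are only two possibilities for $m$. Choose tensor powers $W_i$ of $H$ so that each $A_i\otimes W_i$ has weight $m$, and replace $B_i$ by $B_i\otimes W_{i-1}\otimes W_i$. By (7), the functor becomes $\sim F\otimes\alpha_{W_0}\beta_{W_0}$.

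Put $q=(d-3-m)/2$ and tensor the whole cycle with $H'^{\otimes q}$. All the $A_i$ now have weight $d-3$. By (7), $H'\otimes H'$ is a link from $H'$ to $H'$ with functor $\sim\alpha_{H'}\beta_{H'}$. For each of the $q$ factors $H'$, append this link tensored with all the remaining factors. The functor becomes $\sim F\otimes\alpha_W\beta_W$, where $W=W_0\otimes H'^{\otimes q}$.

There is a constant $\kappa\geq0$, independent of $d$, such that every link now has weight between $d-\kappa$ and $d+\kappa$ and global dimension at most $d/2+\kappa$. For large $d$, the prime number theorem gives a prime $p$ with $d+\kappa+3<p<5d/4$. Tensor each link with a power of $H$, used as $W''$ in (7), to raise its weight to $p-3$. This changes its functor only by a shift. Its global dimension is then at most $3d/4+2\kappa$, which is less than $d$ for large $d$. Since $p$ is coprime to $3(d+1)$, the cycle is $n$-adapted. \eop

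\st{Theorem 4.7} {\it Let $K$ have characteristic zero. Let $R$ be a triangular algebra and $F:\D(R)\to\D(R)$ a functor, both defined over $\Q$. For every sufficiently large $n$, there is a positively graded finite-dimensional algebra $\Lambda$ with a maximal $n$-orthogonal module such that the following hold.

(1) $\Dsg(\Lambda)\simeq\St(F)$.

(2) There are an integer $s$ and a triangle functor $\Phi:\D(R)\to\D(\Lambda)$ such that, for all $X$, $Y$ and $t$,
$$\Hom(\Phi X,\Phi Y[t])\cong\bigoplus_{j\geq0}\Hom(F^jX,Y[t-js]).$$}

\pf Let $G:\D(R)\to\D(H^{\otimes a})$ be given by Lemma 4.5, and let $G'$ be its right adjoint, so that $G'G\cong{\rm id}$. The functor $GFG'$ is realizable by Proposition 4.4. Apply Lemma 4.6 to it, and let $\Lambda$ be the algebra of the resulting cycle. By Theorem 3.4, $\Lambda$ has a maximal $n$-orthogonal module.

The functor $\Psi=G\otimes\alpha_W$ is fully faithful, and a shift $\Psi'$ of $G'\otimes\beta_W$ satisfies $\Psi'\Psi\cong{\rm id}$. By Theorem 3.4, the monodromy is $\Psi F\Psi'[s]$ for some $s$. Now (1) follows from Lemma 2.5 and (4).

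For (2), define $\Phi X$ by placing $\Psi X$ on the wall and forgetting the grading. Then $\Hom(\Phi X,\Phi Y[t])$ is the direct sum of the groups $\Hom(\Psi X,g^j\Psi Y[t])$ over $j\in\mathbb Z$. These vanish for $j<0$ by formula (1). For $j\geq0$, formula (3) identifies them with $\Hom(\Psi F^jX[js],\Psi Y[t])$. \eop

{\it Proof of Theorem A.} Choose $\ell\geq1$ such that $\Sigma$ vanishes in degrees above $\ell$, and let $g$ be the translation by $\ell$. In the covering of $\Sigma$, let $V$ consist of the vertices of degree at least 0, and let $U$ consist of those of degree less than $\ell$. A path from outside $V$ to outside $U$ has degree greater than $\ell$, so it is zero. Thus $R=V\cap U$ is a wall.

The algebra $R$ and the monodromy $F$ are defined over $\Q$. By Lemma 2.5, $\Dsg(\Sigma)\simeq\St(F)$. Now apply Theorem 4.7(1). \eop

\st{Example 4.8} Let $R$ be the Kronecker algebra, and let $N_a$ be the representation $K\rightrightarrows K$ with maps $1$ and $a$. Rescaling one arrow gives an autoequivalence $\varphi$ with $\varphi N_a=N_{2a}$. Put $F=\varphi\oplus\varphi^{-1}$. Then $N_1$ occurs $\binom{2j}{j}$ times in $F^{2j}N_1$, and it does not occur in $F^{2j+1}N_1$. By Theorem 4.7(2),
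$$\sum_t\dim\Hom(\Phi N_1,\Phi N_1[t])\,z^t=\frac{1+z}{\sqrt{1-4z^{2s}}}.$$
Here $s>0$, since the spaces on the left are finite-dimensional and vanish for $t\ll0$.

Replace the first argument by a high syzygy $X$ and the second by a high cosyzygy $Y$. Up to a shift of $t$, this changes only finitely many terms. So an algebra with a maximal $n$-orthogonal module can have modules $X$ and $Y$ for which $\sum_t\dim\Ext^t(X,Y)z^t$ is not a rational function.

\sect{5. Complexity over Gorenstein algebras}

The complexity $\cx(M)$ is the least integer $b\geq0$ such that the terms of the minimal projective resolution of $M$ satisfy $\dim P_t=O(t^{b-1})$. If there is no such $b$, it is $\infty$.

\st{Proposition 5.1} {\it Suppose that $\nu\D(A_i)=\D(A_{i-1})$ in $\D(B_i)$ for every link of an $n$-adapted cycle. Then the algebra of the cycle is Gorenstein.}

\pf A non-projective indecomposable injective $\widetilde\Lambda$-module is an injective $B_i$-module $I(x)$ with $x\notin A_i$, placed in the last copy of $B_i$ in $L_i$. By Lemma 2.1(3) and (2), it is isomorphic modulo perfect complexes to a shift of $\lambda_{A_{i-1}}I(x)$, computed over $B_i$. For $Y\in\D(A_i)$ we have
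$$\RHom_{B_i}(I(x),\nu Y)\cong\RHom_{B_i}(P(x),Y)=0.$$
By hypothesis, this means that $\lambda_{A_{i-1}}I(x)=0$. So every injective module has finite projective dimension.

The opposite algebra is glued in the same way from the opposite links. These satisfy the same hypothesis, because $\DD\nu\cong\nu^{-1}\DD$. Hence every projective module has finite injective dimension. \eop

\st{Proposition 5.2} {\it Let $A$ be a connected algebra with a weight, and let $T$ be an $A$-bimodule such that $F=T\otimes^{\bf L}_A-$ is an equivalence. Suppose that $F^jA$ is a module, of dimension $f(j)$, for every $j\geq0$. For every sufficiently large $n$, there are a connected Gorenstein algebra $\Lambda$ with a maximal $n$-orthogonal module and an integer $s>0$ such that the following hold.

(1) If $f(j)=O(j^{b-1})$ for an integer $b\geq1$, then every $\Lambda$-module has complexity at most $b$.

(2) For some module and some $\varepsilon>0$, we have $\dim P_{js}\geq\varepsilon f(j)$ for all large $j$.}

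\pf Tensor $A$ and $T$ with a padding which has at most one factor $H$, chosen so that $A$ gets weight $d-3$. This multiplies $f$ by a constant. Now $\gldim A\leq d/2+\kappa$, with $\kappa$ independent of $d$.

Choose a prime $p$ with $d+1<p<5d/4$, and put
$$B=\begin{pmatrix}A&T\\0&A\end{pmatrix}\otimes H^{\otimes(p-d-1)}.$$
By Lemma 4.1(1) and (7), this is a link from $A$ to $A$ of weight $p-3$. Its functor is a positive shift of $F$. The matrix algebra is the tensor product of a fixed algebra with the padding, so $\gldim B<d$ for large $d$. Thus $B$ alone forms an $n$-adapted cycle. Its algebra $\Lambda$ is connected. By Theorem 3.4, $\Lambda$ has a maximal $n$-orthogonal module, and the monodromy is $F[s]$ with $s>0$.

By Lemma 4.1(1), there is an equivalence $\D(B)\simeq\D(A\otimes H^{\otimes(p-d)})$. It takes the source part to $\D(A)\otimes S(0)^{\otimes(p-d)}$ and the sink part to $\D(A)\otimes S(1)^{\otimes(p-d)}$. Since $\nu S(0)=S(1)[1]$, Proposition 5.1 shows that $\Lambda$ is Gorenstein.

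Write $\widetilde\Lambda=V\cup_AU$ for the wall, and let $S$ be the sum of the simple modules at the vertices of $V\setminus gV$. Let $M$ be a graded module, translated so that it is supported on $U$, and put $X=\lambda_0M$. The simple modules outside $V$ contribute to only finitely many terms of the minimal projective resolution of $M$. By (3), for large $t$ the number of indecomposable summands of $P_t$ is therefore
$$\sum_{j\geq0}\dim\Hom(F^jX,S[t-js]).\eqno(8)$$
These groups can be computed over the triangular algebra $V\setminus gV$.

The object $X$ is a bounded complex of projective $A$-modules. So the cohomology of $F^jX$ lies in an interval of degrees independent of $j$, and it has total dimension $O(f(j))$. Hence the $j$th term of (8) is $O(f(j))$, and it vanishes unless $|t-js|$ is at most a fixed constant. This proves (1) for graded modules, in particular for simple ones. It follows for all modules by the horseshoe lemma.

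For (2), take $M=X=A$ and $t=js$. The $j$th term of (8) is the length of the top of $F^jA$, which is at least $f(j)/\dim A$. \eop

{\it Proof of Theorem B.} Let $\mathbb X$ be the weighted projective line of type $(3,3,3)$. Let $\vec c$ be the canonical element, which has degree 3. We use the following facts from [GL] and [LM].

(a) The bundle $\mathcal T=\bigoplus_{0\leq\vec x\leq\vec c}\mathcal O(\vec x)$ is tilting, and its endomorphism algebra $A$ is triangular. The Serre functor is $(\vec\omega)[1]$ with $3\vec\omega=0$. So $A$ has weight 3.

(b) Indecomposable bundles are semistable. By Serre duality, a bundle whose indecomposable summands have slopes greater than 3 therefore corresponds to an $A$-module.

(c) There is an autoequivalence $\rho$ of the derived category, a tubular mutation, which takes an indecomposable bundle of rank $r$ and degree $e>0$ to one of rank $r+e$ and degree $e$.

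Let $\sigma_1$ be the twist by $2\vec c$, and put $\sigma_2=(2\vec c)\circ\rho\circ(\vec c)$. For $j\geq1$, all indecomposable summands of $\sigma_1^j\mathcal T$ and $\sigma_2^j\mathcal T$ are bundles of slope at least 6. So they correspond to $A$-modules.

By [R, Corollary 3.5], $\sigma_i$ agrees on objects with the derived tensor product with a two-sided tilting complex $T_i$. Since $\sigma_i\mathcal T$ corresponds to a module, $T_i$ is a bimodule. Both $(A,T_1)$ and $(A,T_2)$ thus satisfy the hypotheses of Proposition 5.2.

For $T_1$, the function $f(j)=\dim\Hom(\mathcal T,\mathcal T(2j\vec c))$ grows linearly. If $c$ is finite, apply Proposition 5.2 to $A^{\otimes(c-1)}$ and $T_1^{\otimes(c-1)}$. Then $f(j)$ lies between two positive multiples of $j^{c-1}$ for large $j$, so the largest complexity is exactly $c$.

The functor $\sigma_2$ takes an indecomposable bundle of rank $r$ and degree $e\geq0$ to one of rank $4r+e$. Hence $\sigma_2^j\mathcal T$ has rank at least $4^j$. The rank is a linear function of the dimension vector, so $f(j)$ grows at least exponentially for $T_2$. Proposition 5.2(2) then gives a module of infinite complexity. \eop

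\begin{thebibliography}{MiY}

\bibitem[CIM]{CIM} A. Chan, O. Iyama and R. Marczinzik, {\it Fractionally Calabi--Yau algebras and cluster tilting}. arXiv:2604.19582.

\bibitem[DI]{DI} E. Darp\"o and O. Iyama, {\it $d$-representation-finite self-injective algebras}. Adv. Math. {\bf 362} (2020), 106932.

\bibitem[EH]{EH} K. Erdmann and T. Holm, {\it Maximal $n$-orthogonal modules for selfinjective algebras}. Proc. Amer. Math. Soc. {\bf 136} (2008), 3069--3078.

\bibitem[GG]{GG} R. Gordon and E. L. Green, {\it Graded Artin algebras}. J. Algebra {\bf 76} (1982), 111--137.

\bibitem[GL]{GL} W. Geigle and H. Lenzing, {\it A class of weighted projective curves arising in representation theory of finite dimensional algebras}. Lect. Notes in Math. {\bf 1273}, Springer, Berlin, 1987, pp. 265--297.

\bibitem[Ha]{Ha} D. Happel, Triangulated Categories in the Representation Theory of Finite Dimensional Algebras. Cambridge Univ. Press, Cambridge, 1988.

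\bibitem[HZ]{HZ} Z. Huang and X. Zhang, {\it The existence of maximal $n$-orthogonal subcategories}. J. Algebra {\bf 321} (2009), 2829--2842.

\bibitem[Iy1]{Iy1} O. Iyama, {\it Higher-dimensional Auslander--Reiten theory on maximal orthogonal subcategories}. Adv. Math. {\bf 210} (2007), 22--50.

\bibitem[Iy2]{Iy2} O. Iyama, {\it Cluster tilting for higher Auslander algebras}. Adv. Math. {\bf 226} (2011), 1--61.

\bibitem[Ke]{Ke} B. Keller, {\it Bimodule complexes via strong homotopy actions}. Algebr. Represent. Theory {\bf 3} (2000), 357--376.

\bibitem[Kv]{Kv} S. Kvamme, {\it $d\mathbb Z$-cluster tilting subcategories of singularity categories}. arXiv:1808.03511.

\bibitem[LM]{LM} H. Lenzing and H. Meltzer, {\it Sheaves on a weighted projective line of genus one, and representations of a tubular algebra}. CMS Conf. Proc. {\bf 14}, Amer. Math. Soc., Providence, RI, 1993, pp. 313--337.

\bibitem[MiY]{MiY} H. Minamoto and K. Yamaura, {\it Homological dimension formulas for trivial extension algebras}. J. Pure Appl. Algebra {\bf 224} (2020), 106344.

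\bibitem[MV]{MV} R. Marczinzik and L. Vaso, {\it Existence of a 2-cluster tilting module does not imply finite complexity}. arXiv:2101.05671.

\bibitem[MY]{MY} J. Miyachi and A. Yekutieli, {\it Derived Picard groups of finite-dimensional hereditary algebras}. Compositio Math. {\bf 129} (2001), 341--368.

\bibitem[OA]{OA} OpenAI, {\it An algebra of infinite little finitistic dimension}. Preprint, September 2026, github.com/openai/math.

\bibitem[Or]{Or} D. Orlov, {\it Smooth and proper noncommutative schemes and gluing of DG categories}. Adv. Math. {\bf 302} (2016), 59--105.

\bibitem[R]{R} J. Rickard, {\it Derived equivalences as derived functors}. J. London Math. Soc. (2) {\bf 43} (1991), 37--48.

\bibitem[S]{S} J.-P. Serre, {\it Groupes d'homotopie et classes de groupes ab\'eliens}. Ann. of Math. (2) {\bf 58} (1953), 258--294.

\bibitem[V1]{V1} L. Vaso, {\it Gluing of $n$-cluster tilting subcategories for representation-directed algebras}. arXiv:1805.12180.

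\bibitem[V2]{V2} L. Vaso, {\it $n$-cluster tilting subcategories from gluing systems of representation-directed algebras}. arXiv:2004.02269.

\end{thebibliography}
\end{document}
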